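\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Heis}{Heis}

\title{Centralizers and regular maps into thin Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A connected unimodular Lie group has strongly sublinear separation profile
exactly when it maps regularly into some $\HH^m_\R\times\R^n$. We show that
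this equivalence fails for finitely presented groups, and we identify an
algebraic reason. If a finitely generated group maps regularly into the product
of a bounded degree hyperbolic graph and a graph of subexponential growth, then
no non-trivial element of a non-abelian free subgroup has non-amenable
centralizer. We use this to decide which virtually compact special groups,
closed irreducible $3$-manifold groups and free-by-cyclic groups coarsely embed
into a thin unimodular Lie group.

The obstruction comes from a splitting theorem for regular maps between
products. That theorem also upgrades the monotonicity of the growth exponent,
due to Hume--Mackay--Tessera, to an embedding of one second factor into the
other.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hume, Mackay and Tessera \cite{HMT22} divided connected unimodular Lie groups
into thin and thick ones, and described the thin ones in three ways: by their
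Lie algebra, by their separation profile, and by the existence of a regular map
into $\HH^m_\R\times\R^n$. The last two descriptions make sense for any finitely
generated group. This paper asks whether they still agree, and what algebraic
information such a map carries.

After recalling the definitions in \S\ref{ss:background}, we state a splitting
theorem for regular maps in \S\ref{ss:split}. Its algebraic consequences are in
\S\ref{ss:alg}, and the resulting classifications are in \S\ref{ss:class}. In
\S\ref{ss:examples} we give groups for which the two descriptions disagree.

\subsection{Background}\label{ss:background}

Graphs are connected and of bounded degree, and products carry the $\ell^1$
metric. Groups and homogeneous manifolds are replaced by quasi-isometric graphs
when necessary. A map between graphs is \textbf{$\kappa$-regular} if it is
$\kappa$-Lipschitz and at most $\kappa$-to-one, and \textbf{regular} if this
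holds for some integer $\kappa$ \cite{BST12}. Coarse embeddings are regular. We
write $v_P(r)$ for the largest cardinality of a ball of radius $r$ in a graph
$P$, and say that $P$ has \textbf{subexponential growth} if
$\frac1r\log v_P(r)\to0$.

Following \cite{HMT22}, a graph $X$ is \textbf{analytically thin} if
$\Lambda^1_X(r)\lesssim r^a$ for some $a<1$. The $L^1$-Poincar\'e profile
$\Lambda^1_X$ is equivalent to the separation profile \cite{HMT20}. So thinness
means that for some $C,\epsilon>0$, every finite subgraph $\Gamma$ can be cut
into components of size at most $|\Gamma|/2$ by deleting at most
$C|\Gamma|^{1-\epsilon}$ vertices.

\begin{definition}
A graph or finitely generated group is \textbf{geometrically thin} if it admits
a regular map into $\HH^m_\R\times\R^n$ for some $m,n$.
\end{definition}

By \cite[Theorems 1.5 and 1.8]{HMT22}, this is the same as admitting a regular
map into some analytically thin connected unimodular Lie group. In particular,
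geometric thinness implies analytic thinness, and the two are equivalent for
connected unimodular Lie groups.

Let $T$ be the rooted binary tree. We call a graph or finitely generated group
\textbf{branching} if it receives a regular map from $T$. Non-amenable groups
are branching \cite{BS97}, and so are groups containing a free semigroup of rank
two.

\subsection{Regular maps between products}\label{ss:split}

Throughout, $B$ denotes a hyperbolic graph and $P$ a graph of subexponential
growth. The first coordinate of a map $f$ into $B\times P$ is written $\pi$.

\begin{theorem}\label{thm:split}
Let $X$ be a branching graph, $Z$ any graph, and $f:X\times Z\to B\times P$ a
regular map. Then $\pi(\{x\}\times Z)$ is bounded for every $x\in X$.
Consequently the second coordinate of $f(x,\cdot)$ is a regular map $Z\to P$. It
is a coarse, respectively quasi-isometric, embedding whenever $f$ is.
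\end{theorem}

\begin{corollary}\label{cor:product}
Let $H$ be a non-elementary hyperbolic group. There is a regular map
$H\times Z\to\HH^m_\R\times P$ for some $m$ if and only if there is a regular
map $Z\to P$. The same holds for coarse embeddings and for quasi-isometric
embeddings.
\end{corollary}

When $Z$ and $P$ are groups of polynomial growth, \cite[Theorem 1.13]{HMT22}
gives an inequality between their growth degrees. Corollary \ref{cor:product} is
strictly stronger. For example, $\R^4$ and $\Heis_3$ both have growth degree
$4$. Their asymptotic dimensions are $4$ and $3$, and asymptotic dimension is
monotone under regular maps \cite[\S6]{BST12}. Hence there is no regular map
$\HH^2_\R\times\R^4\to\HH^m_\R\times\Heis_3$, for any $m$.

\subsection{An algebraic obstruction}\label{ss:alg}

Our main result holds for all finitely generated groups. We say that an element
has \textbf{branching centralizer} if it commutes with a finitely generated
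branching subgroup. This is the case whenever its centralizer is non-amenable.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group with a regular map into $B\times P$. Then
no non-trivial element of a non-abelian free subgroup of $G$ has branching
centralizer.
\end{theorem}

In two large classes of groups this takes a sharper form.

\begin{corollary}\label{cor:acyl}
If a finitely generated acylindrically hyperbolic group maps regularly into
$B\times P$, then all its elements of infinite order have amenable centralizer.
In particular it does not contain $F_2\times\Z$.
\end{corollary}

\begin{theorem}\label{thm:linear}
Let $G\leq\GL_n(\C)$ be finitely generated and geometrically thin. Then there is
a nilpotent normal subgroup of $G$ which contains a positive power of every
element with branching centralizer.
\end{theorem}

\subsection{Classification in three families}\label{ss:class}

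For the following groups there is a complete counterpart of
\cite[Theorem 1.8]{HMT22}. Hyperbolic groups and virtually nilpotent groups
count as hyperbolic relative to virtually nilpotent subgroups.

\begin{theorem}\label{thm:class}
Let $G$ be a virtually compact special group, the fundamental group of a closed
orientable irreducible $3$-manifold, or a group $F\rtimes\Z$ with $F$ free of
finite rank. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is geometrically thin;
\item $G$ coarsely embeds into $\HH^m_\R\times\R^n$ for some $m,n$;
\item $G$ is quasi-isometric to $\Z^d\times G'$, where $d\geq0$ and $G'$ is
hyperbolic relative to virtually nilpotent subgroups.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:raag}
A right-angled Artin group is geometrically thin if and only if its defining
graph is the join of a clique with a disjoint union of cliques, either of which
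may be empty.
\end{corollary}

\subsection{Analytically thin groups that are not geometrically thin}
\label{ss:examples}

Analytic thinness behaves much better under amalgamation. A finitely generated
subgroup $E\leq G$ is \textbf{polynomially distorted} if $|h|_E\leq C|h|_G^C$
for some $C$ and all $h\in E$.

\begin{theorem}\label{thm:comb}
Let $G$ be the fundamental group of a finite graph of finitely generated groups.
Suppose that the vertex groups are analytically thin, and that the edge groups
are virtually nilpotent and polynomially distorted in $G$. Then $G$ is
analytically thin.
\end{theorem}

\begin{corollary}\label{cor:examples}
The following finitely presented groups are analytically thin, but admit no
regular map into any product $B\times P$:
\begin{itemize}
\item $(F_2\times\Z)*\Z$;
\item right-angled Artin groups defined by trees of diameter at least $3$;
\item $F\rtimes_\varphi\Z$, where $\varphi\in\Out(F)$ has infinite order and
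polynomial growth.
\end{itemize}
\end{corollary}

The first group has the same separation profile $r^{1/2}$ as $F_2\times\Z$, by
\cite{HMT22} and \cite{Hume26}. Since $F_2\times\Z$ is geometrically thin, the
separation profile cannot decide geometric thinness.

\subsection{Comparison with earlier work}\label{ss:comparison}

Hume and Sisto \cite{HS17} excluded coarse embeddings into hyperbolic groups by
counting fat bigons. Their criterion applies to $F_2\times\Z$, so it cannot
survive the addition of a Euclidean factor to the target. Tessera \cite{Tes20}
proved that an amenable group which maps regularly to the product of a
hyperbolic graph and a doubling graph is virtually nilpotent. Our results
concern non-amenable groups. Subexponential factors in the target were treated
by covering methods in \cite{HMT23}.

It is a familiar principle in product rigidity, going back at least to
\cite{KKL98}, that branching in one factor constrains the other. Coarse
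embeddings of products of trees are studied by Hagen and Sisto \cite{HaS26}.
Genevois \cite{Gen26} studies Lipschitz maps with controlled fibres into
hyperbolic spaces that need not have bounded geometry. Our proofs use the
bounded degree of $B$ in an essential way. The proof of Theorem \ref{thm:comb}
rests on the link between separators and shallow minors found by
Plotkin--Rao--Smith \cite{PRS94} and Dvo\v{r}\'ak--Norin \cite{DN16}.

This paper falls short of a characterization of geometrically thin groups.
Theorem \ref{thm:main} is only a necessary condition, and a full answer is
obtained only for the families in Theorem \ref{thm:class}. Non-unimodular thin
Lie groups are not treated as targets.

\subsection{Plan of the paper}

In \S\ref{sec:trees} we show that two parallel binary trees in $B\times P$ have
roots that are uniformly close in $B$. In \S\ref{sec:central} we deduce the
results of \S\ref{ss:split} and \S\ref{ss:alg}. Theorem \ref{thm:comb} is proved
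in \S\ref{sec:comb}, which is independent of the two preceding sections. The
classifications and examples are completed in \S\ref{sec:concl}, and
\S\ref{sec:qu} contains two questions.

\section{Parallel trees}\label{sec:trees}

The goal of this section is the following proposition. Its point is that $K$
does not depend on the distance between the two maps. We write $o$ for the root
of $T$.

\begin{proposition}\label{prop:parallel}
Given $B$, $P$ and $\kappa$, there is $K$ with the following property. If two
$\kappa$-regular maps $T\to B\times P$ are at finite distance from each other,
then their first coordinates $\phi,\phi'$ satisfy $d(\phi(o),\phi'(o))\leq K$.
\end{proposition}

Let $\Delta\geq2$ bound the degree of $B$, so that a ball of radius $\rho$ in
$B$ has at most $\Delta^{\rho+1}$ vertices. Put
$(x|y)_q=\frac12\big(d(q,x)+d(q,y)-d(x,y)\big)$, and fix $\delta\geq0$ such that
\begin{equation}\label{eq:hyp}
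(x|z)_q\geq\min\{(x|y)_q,(y|z)_q\}-\delta
\end{equation}
for all vertices $q,x,y,z$. The triangle inequality gives
\begin{equation}\label{eq:tri}
(x|y)_q\geq d(q,x)-d(x,y).
\end{equation}

\subsection{Paths that escape linearly}

\begin{lemma}\label{lem:chain}
For every $\epsilon>0$ there is $C_1=C_1(\epsilon,\kappa,\delta)$ with the
following property. Let $q$ and $u_m,u_{m+1},\ldots$ be vertices of $B$ with
$d(u_k,u_{k+1})\leq\kappa$ and $d(q,u_k)\geq\epsilon k$ for all $k\geq m$. Then
$(u_m|u_n)_q\geq\epsilon m-C_1$ for all $n>m$.
\end{lemma}

\begin{proof}
By \eqref{eq:tri}, $(u_k|u_{k+1})_q\geq\epsilon k-\kappa$. Cut $[m,n]$ into
consecutive blocks of lengths $1,2,4,\ldots$, the last one possibly shorter.
Block number $j\geq0$ starts at $m+2^j-1$. Applying \eqref{eq:hyp} along $j$
rounds of bisection shows that the Gromov product at $q$ of the endpoints of
this block is at least $\epsilon(m+2^j-1)-\kappa-j\delta$.

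Now join the blocks with \eqref{eq:hyp}, starting from the last one. The bound
for block $j$ loses at most a further $(j+1)\delta$. Hence we may take
\[
C_1=\kappa+\sup_{j\geq0}\big((2j+1)\delta-\epsilon(2^j-1)\big). \qedhere
\]
\end{proof}

\subsection{Random rays}

Let $\xi=(\xi_0,\xi_1,\ldots)$ be a uniformly random geodesic ray in $T$ from
the root, so that $\xi_k$ is uniform among the $2^k$ vertices of level $k$. The
next lemma says that the image of $\xi$ is unlikely to follow any given
direction for long.

\begin{lemma}\label{lem:ray}
Given $B$, $P$ and $\kappa$, there is $K_0$ with the following property. Let
$\phi$ be the first coordinate of a $\kappa$-regular map $T\to B\times P$, let
$p=\phi(o)$, and let $b$ be a vertex of $B$. Then, with probability at least
$2/3$,
\[
d(p,\phi(\xi_n))\to\infty\quad\text{and}\quad
(\phi(\xi_n)|b)_p\leq K_0\ \text{ for all large }n.
\]
\end{lemma}

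\begin{proof}
The second coordinate sends level $k$ of $T$ into a ball of radius $\kappa k$ in
$P$. So $\phi$ is at most $\kappa v_P(\kappa k)$-to-one on that level. Define
$\epsilon$ by $\Delta^\epsilon=\sqrt2$ and write $u_k=\phi(\xi_k)$. For every
vertex $q$ of $B$,
\[
\mathbb P\big(d(q,u_k)<\epsilon k\big)
\leq \Delta^{\epsilon k+1}\,\kappa v_P(\kappa k)\,2^{-k}
=\Delta\kappa\, v_P(\kappa k)\,2^{-k/2}.
\]
The right-hand side is summable in $k$, because $P$ has subexponential growth.
Choose $m$ so that its sum over $k\geq m$ is at most $1/3$, and so that
$\epsilon m-C_1>2\delta$, with $C_1$ from Lemma \ref{lem:chain}. Then for every
$q$, the event
\[
\mathcal E_q=\{d(q,u_k)\geq\epsilon k\text{ for all }k\geq m\}
\]
has probability at least $2/3$. On this event $d(p,u_n)\to\infty$.

Fix an integer $R>\kappa m+2\delta$ and set $K_0=R+\delta$. If $d(p,b)\leq R$,
then $(u_n|b)_p\leq R$ for all $n$, and the event $\mathcal E_p$ does the job.

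Otherwise let $q$ be the vertex at distance $R$ from $p$ on a geodesic from $p$
to $b$. Assume that $\mathcal E_q$ holds, and let $n>m$. Lemma \ref{lem:chain}
gives $(u_m|u_n)_q>2\delta$, and \eqref{eq:tri} gives
$(p|u_m)_q\geq R-\kappa m>2\delta$. Thus $(p|u_n)_q>\delta$ by \eqref{eq:hyp}.
Since $(p|b)_q=0$, a second application of \eqref{eq:hyp} forces
$(u_n|b)_q\leq\delta$. Moving the base point from $q$ to $p$ changes a Gromov
product by at most $R$, so $(u_n|b)_p\leq K_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parallel}]
Put $p=\phi(o)$ and $p'=\phi'(o)$. Apply Lemma \ref{lem:ray} to $\phi$ with
$b=p'$, and to $\phi'$ with $b=p$. Each conclusion has probability at least
$2/3$, so some ray $\xi$ satisfies both. Write $u_n=\phi(\xi_n)$ and
$u'_n=\phi'(\xi_n)$.

The distances $d(u_n,u'_n)$ are bounded, so $(u_n|u'_n)_p\to\infty$ by
\eqref{eq:tri}. For large $n$ we have
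\[
K_0\geq(u_n|p')_p\geq\min\{(u_n|u'_n)_p,(u'_n|p')_p\}-\delta,
\]
and therefore $(u'_n|p')_p\leq K_0+\delta$. We conclude that
\[
d(p,p')=(u'_n|p')_p+(u'_n|p)_{p'}\leq2K_0+\delta. \qedhere
\]
\end{proof}

\section{Products and centralizers}\label{sec:central}

\subsection{Splitting of regular maps}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $\tau:T\to X$ be regular. The maps $t\mapsto f(\tau(t),z)$, for $z\in Z$,
are $\kappa$-regular with $\kappa$ independent of $z$. Any two of them are at
finite distance, since $f$ is Lipschitz and $Z$ is connected. By Proposition
\ref{prop:parallel}, the set $\pi(\{\tau(o)\}\times Z)$ is bounded. As $\pi$ is
Lipschitz, so is $\pi(\{x\}\times Z)$ for every $x$.

Let $D$ be the diameter of the latter set, and let $y:Z\to P$ be the second
coordinate of $f(x,\cdot)$. Each fibre of $y$ is sent by $f(x,\cdot)$ into a set
of at most $\Delta^{D+1}$ vertices, so $y$ is regular. Moreover
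\[
d(y(z),y(z'))\geq d(f(x,z),f(x,z'))-D,
\]
which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
The group $H$ is branching, so Theorem \ref{thm:split} gives one direction. For
the other, take the product of a map $Z\to P$ with a quasi-isometric embedding
$H\to\HH^m_\R$, which exists by \cite{BS00}.
\end{proof}

\subsection{A uniform bound on growth}

In this subsection $G$ is a finitely generated group with word length $|\cdot|$,
and $f:G\to B\times P$ is $\kappa$-regular. Cayley graphs are defined by right
multiplication.

\begin{lemma}\label{lem:stationary}
Let $H\leq G$ be a finitely generated branching subgroup. There is $K_H$ such
that $d(\pi(x),\pi(xa))\leq K_H$ for all $x\in G$ and all $a$ in the centralizer
$C_G(H)$.
\end{lemma}

\begin{proof}
Take a regular map $\tau:T\to H$. After a left translation, $\tau(o)=1$. The
maps $t\mapsto f(x\tau(t))$ are regular with a constant that does not depend on
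$x\in G$. For $a\in C_G(H)$ we have $xa\tau(t)=x\tau(t)a$. So the maps attached
to $x$ and to $xa$ are within distance $\kappa|a|$ of each other, and
Proposition \ref{prop:parallel} applies.
\end{proof}

Thus arbitrarily long elements of $C_G(H)$ cost only a bounded amount in $B$.
This bounds the growth of products of such elements, however many of them are
used.

\begin{proposition}\label{prop:growth}
Let $H_1,\ldots,H_l$ be finitely generated branching subgroups of $G$, and let
$S_0\subset G$ be finite. There is a constant $C$ such that, for every finite
set $S\subset S_0\cup\bigcup_iC_G(H_i)$ and every $k\geq1$,
\[
|S^k|\leq C^k\,v_P\big(\kappa k\max_{s\in S}|s|\big).
\]
In particular, $\limsup_k|S^k|^{1/k}\leq C$ for all such $S$.
\end{proposition}

\begin{proof}
Let $D$ be the largest of the numbers $K_{H_i}$ and $\kappa|s|$, for
$s\in S_0$. By Lemma \ref{lem:stationary}, $d(\pi(x),\pi(xs))\leq D$ for all
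$x\in G$ and $s\in S$. Hence $f(S^k)$ lies in the product of a ball of radius
$kD$ in $B$ and a ball of radius $\kappa k\max_{s\in S}|s|$ in $P$. Since $f$ is
at most $\kappa$-to-one, we may take $C=\kappa\Delta^{D+1}$. The last claim
follows from the subexponential growth of $P$.
\end{proof}

\subsection{Free subgroups}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $a\neq1$ lies in a non-abelian free subgroup and commutes with a
finitely generated branching subgroup $H$. Choose $g$ in that free subgroup not
commuting with $a$. Then $\langle a,g\rangle$ is free with basis $\{a,g\}$.

Let $C$ be given by Proposition \ref{prop:growth} for $H$ and $S_0=\{g\}$. For
$r\geq1$ put $S=\{g,a,a^2,\ldots,a^r\}$. The $r^k$ elements
$a^{i_1}g\,a^{i_2}g\cdots a^{i_k}g$, with $1\leq i_j\leq r$, are distinct and
belong to $S^{2k}$. So $r\leq C^2$. This fails for large $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:acyl}]
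The group $G$ has a maximal finite normal subgroup \cite{DGO17}. The quotient
$\bar G$ is acylindrically hyperbolic and has no non-trivial finite normal
subgroup. By a theorem of Abbott and Dahmani \cite{AD19}, for each non-trivial
$\bar a\in\bar G$ there is $\bar g$ of infinite order with
$\langle\bar a,\bar g\rangle\cong\langle\bar a\rangle*\langle\bar g\rangle$.

If $a\in G$ has infinite order, then so does its image $\bar a$. Any lift $g$ of
$\bar g$ then generates with $a$ a free group of rank two. By Theorem
\ref{thm:main}, the centralizer of $a$ has no finitely generated non-amenable
subgroup, so it is amenable.
\end{proof}

\subsection{Linear groups}

We use the following theorem of Breuillard, Green and Tao \cite{BGT11}, stated
for sets of small tripling by means of \cite{Tao08}.

\emph{For each $n$ there is $c>0$ with the following property. Let
$A\subset\GL_n(\C)$ be a finite symmetric set containing $1$, with
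$|A^3|\leq M|A|$ for some $M\geq2$. Then $A$ is covered by at most $M^c$ left
cosets of a nilpotent subgroup.}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
For $a\in G$, let $\mathbf A(a)$ be the identity component of the Zariski
closure of $\langle a\rangle$. It contains a positive power of $a$. Let
$\mathbf N$ be the group generated by the $\mathbf A(a)$, where $a$ runs over
the elements of $G$ with branching centralizer. This set of elements is
invariant under conjugation, so $G$ normalizes $\mathbf N$. It suffices to show
that $\mathbf N$ is nilpotent, since $G\cap\mathbf N$ is then the required
subgroup.

Closed connected subgroups generate a closed connected subgroup. By considering
dimensions, $\mathbf N$ is therefore generated by finitely many of these groups,
say $\mathbf A(a_1),\ldots,\mathbf A(a_l)$. Put
\[
S_r=\{a_i^j\,:\,1\leq i\leq l,\ |j|\leq r\}.
\]
Here $P$ has polynomial growth, so Proposition \ref{prop:growth} gives constants
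$C$ and $d$ with $|S_r^k|\leq C^kr^d$ for all $k,r\geq1$.

Fix an integer $J>cd$. The product of the $J$ ratios
$|S_r^{3^{j+1}}|/|S_r^{3^j}|$, for $0\leq j<J$, is at most $C^{3^J}r^d$. Hence
one of the sets $A=S_r^{3^j}$ satisfies $|A^3|\leq C'r^{d/J}|A|$, where
$C'\geq2$ does not depend on $r$. As $cd/J<1$, for large $r$ the set
$S_r\subset A$ is covered by at most $r$ left cosets of a nilpotent group $N_0$.

For each $i$, two of $1,a_i,\ldots,a_i^r$ then lie in the same coset. So $N_0$
contains a positive power of $a_i$, and its Zariski closure contains
$\mathbf A(a_i)$. This closure is nilpotent and contains $\mathbf N$.
\end{proof}

\section{Analytic thinness of graphs of groups}\label{sec:comb}

\subsection{Clusters}

An \textbf{$(r,c)$-cluster} of size $t$ in a graph is a family of pairwise
intersecting connected subgraphs $U_1,\ldots,U_t$ such that:
\begin{itemize}
\item each $U_i$ has diameter at most $r$ in its own path metric;
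\item each vertex lies in at most $c$ of the $U_i$.
\end{itemize}
Here $r,c\geq1$. The following lemma is a form of results in \cite{PRS94,DN16}.
We include the proof for completeness.

\begin{lemma}\label{lem:cluster}
A graph $X$ is analytically thin if and only if there is $C$ such that every
$(r,c)$-cluster in $X$ has size at most $C(rc)^C$.
\end{lemma}

\begin{proof}
Suppose that the bound holds. A $K_h$-minor of depth $r$ is a family of $h$
disjoint, pairwise adjacent, connected subgraphs of radius at most $r$. Their
$1$-neighbourhoods form a $(2r+2,c_0)$-cluster, where $c_0$ depends only on the
degree of $X$. So $h$ is bounded by a polynomial in $r$.

By \cite{PRS94}, for any $\ell$ and $h$, a graph on $n$ vertices has either a
$K_h$-minor of depth $O(\ell\log n)$ or a balanced separator of size
$O(n/\ell+\ell h^2\log n)$. Take $\ell=\lceil n^\eta\rceil$ with $\eta>0$ small,
and take $h$ just too large for the first alternative. Then $h$ is polynomial in
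$\ell\log n$, and the separator has size $O(n^{1-\eta})$. Thus $X$ is
analytically thin.

Conversely, suppose that $X$ is analytically thin, with exponent $1-\epsilon$.
We first note that, for $m\geq1$, any finite subgraph $\Gamma$ can be cut into
components of size at most $m$ by deleting at most $C_2|\Gamma|m^{-\epsilon}$
vertices. Indeed, keep halving the components of size greater than $m$. When a
component $\Gamma'$ is cut, charge each of its vertices
$O(|\Gamma'|^{-\epsilon})$. The charges received by one vertex are dominated by
a geometric series with sum $O(m^{-\epsilon})$.

Let $U_1,\ldots,U_t$ be an $(r,c)$-cluster. We may assume that $m=t/(2c)$ is at
least $1$. Take an expander $\mathcal G$ on $\{1,\ldots,t\}$. Thus $\mathcal G$
has degree at most $d_0$, and every partition into parts of size at most $t/2$
is crossed by at least $h_0t$ edges, for absolute constants $d_0,h_0>0$. Pick
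$x_i\in U_i$. For each edge $ij$ of $\mathcal G$, join $x_i$ to $x_j$ by a path
of length at most $2r$ in $U_i\cup U_j$. The union $\Gamma$ of these paths has
at most $3d_0rt$ vertices, and each vertex lies on at most $cd_0$ of the paths.

Delete a set $S$ of at most $C_2|\Gamma|m^{-\epsilon}$ vertices so that all
components have size at most $m$. Partition the indices $i$ according to the
component containing $x_i$, making $i$ a singleton if $x_i\in S$. Each part has
size at most $cm=t/2$, and the path of every crossing edge meets $S$. Hence
\[
h_0t\leq cd_0|S|\leq3C_2d_0^2\,c\,r\,t\,m^{-\epsilon}.
\]
So $m$, and with it $t=2cm$, is bounded by a polynomial in $rc$.
\end{proof}

\subsection{Trees of spaces}

\begin{proof}[Proof of Theorem \ref{thm:comb}]
Choose finite generating sets so that those of the vertex groups contain those
of the incident edge groups. We use the usual tree of spaces $X$ over the
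Bass--Serre tree. Over each vertex $v$ it has a copy $X_v$ of the Cayley graph
of a vertex group. For each oriented edge $e$ leaving $v$, there is a subgraph
$X_e\subset X_v$ which is a copy of the Cayley graph of an edge group. The
vertices of $X_e$ are joined by a perfect matching to those of $X_{\bar e}$.

The graph $X$ is quasi-isometric to $G$, and each vertex lies in boundedly many
$X_e$. By the distortion hypothesis, two vertices of $X_e$ at distance at most
$s$ in $X$ are at distance at most $C_3s^{C_3}$ in $X_e$.

Let $U_1,\ldots,U_t$ be an $(r,c)$-cluster in $X$. Its projections to the
Bass--Serre tree are pairwise intersecting subtrees, so they have a common
vertex $v$. Put $\rho=\lceil C_3(2r)^{C_3}\rceil$. Let $U'_i\subset X_v$ be the
union of $U_i\cap X_v$ with the balls of radius $\rho$ in $X_e$ around the
points of $U_i\cap X_e$, for all edges $e$ leaving $v$. We check that the $U'_i$
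form a cluster in $X_v$.

\smallskip
\noindent\textbf{Diameter.} Two points of $U_i\cap X_v$ are joined in $U_i$ by a
path of length at most $r$. Each excursion of this path out of $X_v$ leaves and
returns through the same $X_e$. It can be replaced by a path of length at most
$\rho$ in $X_e\cap U'_i$. So $U'_i$ is connected, with diameter at most
$(r+2)\rho$.

\smallskip
\noindent\textbf{Intersections.} Let $x\in U_i\cap U_j$. If $x\in X_v$, then
$x\in U'_i\cap U'_j$. Otherwise every path from $x$ to $X_v$ enters $X_v$
through one and the same $X_e$. Then $U_i$ and $U_j$ each contain a point of
$X_e$ within distance $r$ of $x$. These two points are within distance $\rho$ in
$X_e$, so $U'_i$ meets $U'_j$.

\smallskip
\noindent\textbf{Multiplicity.} If $x\in U'_i$, then $U_i$ contains either $x$
or a point of the $\rho$-ball around $x$ in some $X_e$ through $x$. The edge
groups have polynomial growth, so the number of such points is polynomial in
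$\rho$. Each of them lies in at most $c$ of the $U_i$.

\smallskip
Thus the $U'_i$ form an $(r',c')$-cluster of size $t$ in $X_v$, with $r'$ and
$c'$ polynomial in $rc$. There are finitely many isomorphism types of graphs
$X_v$, and all are analytically thin. Lemma \ref{lem:cluster} therefore bounds
$t$ by a polynomial in $rc$. By the same lemma, $X$ is analytically thin.
\end{proof}

\section{Concluding steps}\label{sec:concl}

We need a lemma on polynomially growing automorphisms.

\begin{lemma}\label{lem:poly}
Let $F$ be a free group of finite rank, and let $\varphi\in\Out(F)$ have
polynomial growth. Then $F\rtimes_\varphi\Z$ is analytically thin. If $F$ has
rank at least two, then $F\rtimes_\varphi\Z$ contains $F_2\times\Z$.
\end{lemma}

\begin{proof}
Both claims allow us to replace $\varphi$ by a power. By \cite{BFH05}, we may
then represent $\varphi$ by a self-map $\theta$ of a finite graph with the
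following form. The map fixes the vertices, and the edges can be ordered as
$E_1,\ldots,E_s$ so that $\theta(E_i)=v_iE_iu_i$, where $u_i$ and $v_i$ are
loops in the subgraph $\Gamma_{i-1}$ formed by all the vertices and
$E_1,\ldots,E_{i-1}$.

Let $M_i$ be the mapping torus of $\theta|_{\Gamma_i}$. Then $M_0$ is a union of
circles. Up to homotopy, $M_i$ is obtained from $M_{i-1}$ by attaching an
annulus whose core has degree one over the base circle. So the fundamental group
of the affected component splits over a cyclic subgroup which maps
isomorphically to $\Z$, and which is therefore undistorted. Theorem
\ref{thm:comb} and induction on $i$ give the first claim.

For the second, let $i$ be minimal such that $\Gamma_i$ has a component of rank
at least two. This component has rank exactly two, because the edge $E_i$ either
raises the rank of a component by one or joins two components of rank at most
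one. On it, $\theta$ induces a unipotent element of $\Out(F_2)=\GL_2(\Z)$. In a
suitable basis this is represented by $a\mapsto a$, $b\mapsto ba^k$, which fixes
$a$ and $bab^{-1}$. These two elements and the stable letter generate
$F_2\times\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
A group that is hyperbolic relative to virtually nilpotent subgroups coarsely
embeds into some $\HH^m_\R$ \cite{DY05,BS00}; see also \cite{MS20}. This gives
(iii)$\implies$(ii), and (ii)$\implies$(i) is immediate. Assume (i).

\smallskip
\noindent\textbf{Special groups.} We use two results of Genevois \cite{Gen17}.
First, $G$ is virtually $\Z^d\times G_1\times\cdots\times G_s$, where the $G_i$
are acylindrically hyperbolic compact special groups. Second, a compact special
group without $F_2\times\Z$ subgroups is hyperbolic relative to virtually
abelian subgroups. If $s\geq2$, then $G$ contains $F_2\times F_2$, contrary to
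Theorem \ref{thm:main}. If $s=1$, then $G_1$ does not contain $F_2\times\Z$, by
Corollary \ref{cor:acyl}. So (iii) holds.

\smallskip
\noindent\textbf{$3$-manifold groups.} Suppose first that the manifold is
geometric. The geometry is not Sol, since Sol is analytically thick
\cite{HMT22}. In the other cases $G$ is virtually nilpotent, hyperbolic, or
quasi-isometric to the product of $\Z$ and a surface group, so (iii) holds.

If the manifold is not geometric, then $G$ is acylindrically hyperbolic
\cite{MO15}. By Corollary \ref{cor:acyl}, no piece of the torus decomposition is
Seifert fibred over a hyperbolic orbifold. Every piece is then hyperbolic or has
virtually abelian fundamental group. In this case $G$ is hyperbolic relative to
virtually abelian subgroups, by Dahmani's combination theorem \cite{Dah03}.

\smallskip
\noindent\textbf{Free-by-cyclic groups.} If the monodromy has finite order in
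$\Out(F)$, then $G$ is virtually $F\times\Z$. Otherwise $G$ is acylindrically
hyperbolic \cite{GH21}, so it does not contain $F_2\times\Z$. Now $G$ is
hyperbolic relative to finitely many subgroups $F'\rtimes\Z$, with $F'$ free of
finite rank and polynomially growing monodromy \cite{DL22,Gho23}. By Lemma
\ref{lem:poly}, each $F'$ has rank at most one. These subgroups are thus
virtually abelian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:raag}]
Write the defining graph as the join of a clique and a graph $\Gamma'$ in which
no vertex is adjacent to all the others. If $\Gamma'$ is a disjoint union of
cliques, then the group is the direct product of $\Z^d$ with a free product of
free abelian groups. It satisfies Theorem \ref{thm:class}(iii).

Otherwise $\Gamma'$ has a vertex $a$ with two non-adjacent neighbours $x,y$. It
also has a vertex $g\neq a$ that is not adjacent to $a$. The subgroups
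$\langle a,g\rangle$ and $\langle x,y\rangle$ are free of rank two, and $a$
centralizes the second. By Theorem \ref{thm:main}, the group has no regular map
into any $B\times P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
The groups $F_2\times\Z$, $\Z$ and $\Z^2$ are analytically thin \cite{HMT22}. So
$(F_2\times\Z)*\Z$ is analytically thin, by Theorem \ref{thm:comb}. The same
theorem applies to right-angled Artin groups of trees, which are amalgams of
copies of $\Z^2$ over undistorted cyclic subgroups. Lemma \ref{lem:poly} covers
the third family.

In the first two families the defining graph has a vertex with two non-adjacent
neighbours and a non-neighbour. The last paragraph of the previous proof then
excludes regular maps into $B\times P$. The groups in the third family are
acylindrically hyperbolic \cite{GH21}, and contain $F_2\times\Z$ by Lemma
\ref{lem:poly}. So Corollary \ref{cor:acyl} applies to them.
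\end{proof}

\section{Questions}\label{sec:qu}

Linearity enters the proof of Theorem \ref{thm:linear} through a structure
theorem for approximate groups with polynomial bounds. We know of no substitute
for this in arbitrary groups.

\begin{question}
Does every geometrically thin finitely generated group have a commensurated
nilpotent subgroup that contains a positive power of each infinite-order element
with branching centralizer?
\end{question}

Our arguments need a Lipschitz map to a bounded degree hyperbolic graph whose
fibres grow slowly. For a non-unimodular algebraically thin Lie group, such as
the group $\Heis_3\rtimes_{(1,0,1)}\R$ singled out in \cite{HMT22}, there is no
evident map of this kind.

\begin{question}
Which of the groups in Corollary \ref{cor:examples} map regularly into a
non-unimodular algebraically thin Lie group?
\end{question}

\begin{thebibliography}{HMT23}

\bibitem[AD19]{AD19} C.~Abbott and F.~Dahmani, Property $P_{\mathrm{naive}}$ for
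acylindrically hyperbolic groups, \emph{Math. Z.} 291 (2019).

\bibitem[BS97]{BS97} I.~Benjamini and O.~Schramm, Every graph with a positive
Cheeger constant contains a tree with a positive Cheeger constant,
\emph{Geom. Funct. Anal.} 7 (1997).

\bibitem[BST12]{BST12} I.~Benjamini, O.~Schramm and \'A.~Tim\'ar, On the
separation profile of infinite graphs, \emph{Groups Geom. Dyn.} 6 (2012).

\bibitem[BFH05]{BFH05} M.~Bestvina, M.~Feighn and M.~Handel, The Tits
alternative for $\Out(F_n)$ II: a Kolchin type theorem, \emph{Ann. of Math.} 161
(2005).

\bibitem[BS00]{BS00} M.~Bonk and O.~Schramm, Embeddings of Gromov hyperbolic
spaces, \emph{Geom. Funct. Anal.} 10 (2000).

\bibitem[BGT11]{BGT11} E.~Breuillard, B.~Green and T.~Tao, Approximate subgroups
of linear groups, \emph{Geom. Funct. Anal.} 21 (2011).

\bibitem[Dah03]{Dah03} F.~Dahmani, Combination of convergence groups,
\emph{Geom. Topol.} 7 (2003).

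\bibitem[DGO17]{DGO17} F.~Dahmani, V.~Guirardel and D.~Osin, Hyperbolically
embedded subgroups and rotating families in groups acting on hyperbolic spaces,
\emph{Mem. Amer. Math. Soc.} 245 (2017).

\bibitem[DL22]{DL22} F.~Dahmani and R.~Li, Relative hyperbolicity for
automorphisms of free products and free groups, \emph{J. Topol. Anal.} 14
(2022).

\bibitem[DY05]{DY05} F.~Dahmani and A.~Yaman, Bounded geometry in relatively
hyperbolic groups, \emph{New York J. Math.} 11 (2005).

\bibitem[DN16]{DN16} Z.~Dvo\v{r}\'ak and S.~Norin, Strongly sublinear separators
and polynomial expansion, \emph{SIAM J. Discrete Math.} 30 (2016).

\bibitem[Gen17]{Gen17} A.~Genevois, Algebraic characterisation of relatively
hyperbolic special groups, arXiv:1709.01258. (The product decomposition is
Theorem 6.1 of the long version.)

\bibitem[Gen26]{Gen26} A.~Genevois, Polynomial hyperbolicity and products of
free groups, arXiv:2605.20419.

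\bibitem[GH21]{GH21} A.~Genevois and C.~Horbez, Acylindrical hyperbolicity of
automorphism groups of infinitely-ended groups, \emph{J. Topol.} 14 (2021).

\bibitem[Gho23]{Gho23} P.~Ghosh, Relative hyperbolicity of free-by-cyclic
extensions, \emph{Compos. Math.} 159 (2023).

\bibitem[HaS26]{HaS26} M.~Hagen and A.~Sisto, Coarse embeddings of products of
trees as quasi-isometry invariants, arXiv:2607.08356.

\bibitem[Hum26]{Hume26} D.~Hume, Separation profiles of free products,
arXiv:2604.24462.

\bibitem[HMT20]{HMT20} D.~Hume, J.~M.~Mackay and R.~Tessera, Poincar\'e profiles
of groups, \emph{Rev. Mat. Iberoam.} 36 (2020).

\bibitem[HMT22]{HMT22} D.~Hume, J.~M.~Mackay and R.~Tessera, Poincar\'e profiles
of Lie groups and a coarse geometric dichotomy, \emph{Geom. Funct. Anal.} 32
(2022), arXiv:2011.02963.

\bibitem[HMT23]{HMT23} D.~Hume, J.~M.~Mackay and R.~Tessera, Asymptotic
dimension for covers with controlled growth, arXiv:2303.01969.

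\bibitem[HS17]{HS17} D.~Hume and A.~Sisto, Groups with no coarse embeddings into
hyperbolic groups, \emph{New York J. Math.} 23 (2017).

\bibitem[KKL98]{KKL98} M.~Kapovich, B.~Kleiner and B.~Leeb, Quasi-isometries and
the de Rham decomposition, \emph{Topology} 37 (1998).

\bibitem[MS20]{MS20} J.~M.~Mackay and A.~Sisto, Maps between relatively
hyperbolic spaces and between their boundaries, arXiv:2012.11902.

\bibitem[MO15]{MO15} A.~Minasyan and D.~Osin, Acylindrical hyperbolicity of
groups acting on trees, \emph{Math. Ann.} 362 (2015).

\bibitem[PRS94]{PRS94} S.~Plotkin, S.~Rao and W.~D.~Smith, Shallow excluded
minors and improved graph decompositions, \emph{Proc. 5th ACM--SIAM Symposium on
Discrete Algorithms} (1994).

\bibitem[Tao08]{Tao08} T.~Tao, Product set estimates for non-commutative groups,
\emph{Combinatorica} 28 (2008).

\bibitem[Tes20]{Tes20} R.~Tessera, On coarse embeddings of amenable groups into
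hyperbolic graphs, arXiv:2010.07205.

\end{thebibliography}

\end{document}
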